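\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\outp}[2]{\llbracket #1,#2\rrbracket}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title[Injectivity Criteria for Complex Frames]{Recovery from Magnitudes of Complex Frame Coefficients: A Short Proof of the Injectivity Criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Balan gives three criteria for a vector in a finite-dimensional complex Hilbert space to be determined, up to phase, by the magnitudes of its frame coefficients. We give a short self-contained proof of this theorem, including its optimal constant. The proof uses one orthogonal projection, the fact that the diagonals of a rhombus are perpendicular, and one minimum over a compact set.
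\end{abstract}

\maketitle

{\bf AMS Subject Classification Numbers}: 42C15, 15A29

{\bf Key words:} Frame, phase retrieval, nuclear norm, Lipschitz bound

\section{Introduction}

Let $f_1,\ldots,f_m$ be a frame for an $n$-dimensional complex Hilbert space $H$. We ask when the numbers $|\ip{x}{f_k}|^2$ determine every $x\in H$ up to a unimodular factor, and how stably they do so.

The frame formulation of this question comes from \cite{BCE06}. Balan \cite[Theorem 3.1]{Bal13} showed that uniqueness is equivalent to each of three conditions: a lower bound in the nuclear norm, a rank condition on a family of real operators $R(u)$, and a uniform lower bound for $R(u)$. The Lipschitz and Cram\'er--Rao estimates of that paper rest on this theorem. The rank condition was found independently in \cite{BCMN14}.

More recent work reduces stability to orthogonal pairs of signals. This was done for magnitudes in \cite{AAFG22,FOPT22} and for squared magnitudes in \cite{PHH25,NPSY26}. The closest of these to our argument is the paper of Peng, Han and Huang \cite{PHH25}, where the reduction is deduced from a previously known formula for the nuclear norm.

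We take these steps in the opposite order. We first write $uv^*+vu^*$ in terms of an explicit orthogonal pair, using the same projection that appears in the lower bound for $R(u)$. The nuclear norm can then be read off, Balan's two lower bounds become the same inequality, and the compact set needed to prove it is already in hand. The theorem and its constants are known; our contribution is the proof.

Section \ref{sec2} fixes notation and reviews the existing proofs. Section \ref{sec3} states and proves the theorem. Section \ref{sec4} derives the Lipschitz and Fisher information bounds, and Section \ref{sec5} concludes.

\section{Background}\label{sec2}

\subsection{Problem Definition and Notations}

The scalar product of $H$ is linear in its first argument. We write $x\sim y$ if $x=zy$ for some scalar with $|z|=1$, and we study the map
\[
\alpha:\hat H=H/\!\sim\ \longrightarrow\R^m,\qquad \alpha(x)=\big(|\ip{x}{f_k}|^2\big)_{1\le k\le m}.
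\]
The space $\R^m$ carries the Euclidean norm.

Let $uv^*$ be the operator $x\mapsto\ip{x}{v}u$, and put $F_k=f_kf_k^*$. For a self-adjoint $T$, the nuclear norm $\norm{T}_1$ is the sum of the absolute values of its eigenvalues. As in \cite{BBCE09}, the linear map $\Ac(T)=(\tr(F_kT))_{1\le k\le m}$ satisfies $\Ac(xx^*)=\alpha(x)$. The symmetric outer product $\outp{u}{v}=\frac12(uv^*+vu^*)$ is $\R$-bilinear, and
\begin{equation}\label{eq:outp}
\outp{u}{iu}=0,\qquad \outp{x+y}{x-y}=xx^*-yy^*.
\end{equation}

Let $H_\R$ be $H$ regarded as a real space of dimension $2n$, with scalar product $\ip{u}{v}_\R=\re\ip{u}{v}$. On $H_\R$ define the positive semidefinite operator
\[
R(u)v=\sum_{k=1}^m\ip{F_ku}{v}_\R\,F_ku ,
\]
with eigenvalues $\lambda_1(R(u))\ge\cdots\ge\lambda_{2n}(R(u))$. For $u\ne0$, let $P^\perp_{iu}$ be the orthogonal projection in $H_\R$ onto the complement of the line $\R\,iu$. In \cite{Bal13} the same operators are written on an isometric copy of $H_\R$, where $u$, $iu$, $F_k$ are called $\xi$, $J\xi$, $\Phi_k$.

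The $k$-th entry of $\Ac(\outp{u}{v})$ is $\re(\ip{u}{f_k}\ip{f_k}{v})=\ip{F_ku}{v}_\R$. Hence
\begin{equation}\label{eq:Q}
\norm{\Ac(\outp{u}{v})}^2=\sum_{k=1}^m\big(\re(\ip{u}{f_k}\ip{f_k}{v})\big)^2=\ip{R(u)v}{v}_\R ,
\end{equation}
and $R(u)v=0$ whenever $\Ac(\outp{u}{v})=0$. In particular $R(u)(iu)=0$.

\subsection{Existing Results}

Nothing in this subsection is used later. The numbers (1)--(4) refer to the conditions of Theorem \ref{thm:main} below.

The original proof \cite{Bal13} starts from the kernel criterion of \cite{HMW13}. It identifies the operators $\outp{u}{v}$ with a cone defined by signature (Lemmas 3.6 and 3.7 there), finds their eigenvalues from $\tr T$ and $\tr T^2$ (Lemma 3.8), and transfers them to $H_\R$ (Lemma 3.14). It uses compactness twice, once on that cone and once for an eigenvalue of $R(u)$.

Direct proofs of $(1)\Leftrightarrow(3)$ by polarization are given in \cite[Theorem 4]{BCMN14} and \cite[Theorem 2.2]{WX19}. Our step $(3)\Rightarrow(1)$ is the one in \cite{BCMN14}. These arguments give no constant. To reach (4) from them by the route of \cite{Bal13}, one adds the continuity of eigenvalues, and to reach (2) one adds the nuclear norm computation.

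In \cite[Theorem 2.1 and Corollary 2.3]{PHH25} the lower Lipschitz constant of $\alpha$ is expressed as an infimum over unit vectors $u,v$ with $\ip{u}{v}$ real, and then over the orthogonal pairs $\frac12(v\pm u)$. We use the same change of variables. That proof imports the identity
\[
\norm{xx^*-yy^*}_1=\min_\theta\norm{x-e^{i\theta}y}\cdot\max_\theta\norm{x-e^{i\theta}y}
\]
from \cite[Theorem 3.7]{BD22}, and it does not treat (3) or (4).

Finally, \cite[Theorem 4.2]{Bal16} gives a brief argument for $(1)\Leftrightarrow(4)$ on an arbitrary real subspace. It quotes the nuclear norm formula and compares two quadratic forms for each fixed $u$, without showing that the constant is uniform in $u$. Remark \ref{rem:ex} shows that this step cannot be omitted.

\section{Analysis Results}\label{sec3}

\begin{thm}[{\cite[Theorem 3.1 and Remarks 3.2, 3.3]{Bal13}}]\label{thm:main}
The following are equivalent:
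\begin{enumerate}
\item The map $\alpha$ is injective on $\hat H$.
\item There is $a_0>0$ such that, for all $u,v\in H$,
\begin{equation}\label{eq:two}
\sum_{k=1}^m|\tr(F_k\outp{u}{v})|^2\ge a_0\norm{\outp{u}{v}}_1^2 .
\end{equation}
This is the same as
\begin{equation}\label{eq:twob}
\sum_{k=1}^m\big(\re(\ip{u}{f_k}\ip{f_k}{v})\big)^2\ge a_0\big[\norm{u}^2\norm{v}^2-(\im\ip{u}{v})^2\big].
\end{equation}
\item $\rank R(u)=2n-1$ for all $u\ne0$.
\item There is $a_0>0$ such that $R(u)\ge a_0\norm{u}^2P^\perp_{iu}$ for all $u\neq0$, as quadratic forms on $H_\R$.
\end{enumerate}
Conditions (2) and (4) admit the same constants $a_0$, and the largest is
\[
a_0^{opt}=\min_{\norm{u}=1}\lambda_{2n-1}(R(u)).
\]
\end{thm}

The proof, in Subsection \ref{sub:proof}, needs one lemma.

\subsection{Analysis of the symmetric outer product}

\begin{lemma}\label{lem}
Let $u,v\in H$ with $u\ne0$, and let $w=P^\perp_{iu}v$. There are $x,y\in H$ with $\ip{x}{y}=0$ such that
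\[
\outp{u}{v}=xx^*-yy^*,\qquad \norm{\outp{u}{v}}_1=\norm{x}^2+\norm{y}^2=\norm{u}\,\norm{w}.
\]
\end{lemma}

\noindent{\bf Proof.}
Since $v-w\in\R\,iu$, we have $\outp{u}{v}=\outp{u}{w}$ by (\ref{eq:outp}). Also $\im\ip{u}{w}=-\ip{iu}{w}_\R=0$. If $w=0$, take $x=y=0$. Otherwise replace $(u,w)$ by $(tu,w/t)$, with $t>0$ chosen to make the two norms equal. This changes none of $\outp{u}{w}$, $\ip{u}{w}$ and $\norm{u}\norm{w}$.

Now $u$ and $w$ span a rhombus with half-diagonals $x=\frac12(u+w)$ and $y=\frac12(u-w)$. We have $\outp{u}{w}=xx^*-yy^*$ by (\ref{eq:outp}), and
\[
4\ip{x}{y}=\norm{u}^2-\norm{w}^2-2i\im\ip{u}{w}=0 .
\]
Thus $xx^*-yy^*$ acts as $\norm{x}^2$ on $x$, as $-\norm{y}^2$ on $y$, and as $0$ on $\{x,y\}^\perp$. Its nuclear norm is $\norm{x}^2+\norm{y}^2=\norm{x+y}^2=\norm{u}\norm{w}$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}
\mbox{}

$(2)\Leftrightarrow(4)$. For $u=0$ both sides of (\ref{eq:two}) and (\ref{eq:twob}) vanish. For $u\neq0$, Lemma \ref{lem} and Pythagoras' theorem give
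\[
\norm{\outp{u}{v}}_1^2=\norm{u}^2\norm{P^\perp_{iu}v}^2=\norm{u}^2\norm{v}^2-(\im\ip{u}{v})^2 .
\]
By (\ref{eq:Q}), the inequalities (\ref{eq:two}), (\ref{eq:twob}) and (4) therefore have the same left side and the same right side.

$(1)\Rightarrow(2)$. Define
\begin{equation}\label{eq:a}
a=\min\big\{\norm{\alpha(x)-\alpha(y)}^2:\ \ip{x}{y}=0,\ \norm{x}^2+\norm{y}^2=1\big\}.
\end{equation}
The minimum is over a compact set. Orthogonal vectors are equivalent only if both vanish, so (1) gives $a>0$. For $u\ne0$, take $x,y$ from Lemma \ref{lem}. By homogeneity,
\[
\norm{\Ac(\outp{u}{v})}^2=\norm{\alpha(x)-\alpha(y)}^2\ge a\,(\norm{x}^2+\norm{y}^2)^2=a\norm{\outp{u}{v}}_1^2 .
\]

$(4)\Rightarrow(3)$. The kernel of $R(u)$ contains $\R\,iu$, and by (4) it contains nothing else.

$(3)\Rightarrow(1)$. Suppose $\alpha(x)=\alpha(y)$. If $u=x+y$ is zero, then $x\sim y$. Otherwise $\ker R(u)=\R\,iu$ by (3). Since $\Ac(\outp{u}{x-y})=\alpha(x)-\alpha(y)=0$, the vector $x-y$ lies in this kernel. So $x-y=it(x+y)$ with $t$ real, that is, $(1-it)x=(1+it)y$. Hence $x\sim y$.

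{\em The optimal constant.} We have shown that (2) and (4) hold with $a_0=a$. For a unit vector $u$ we have $R(u)\ge0$ and $R(u)(iu)=0$, so $\lambda_{2n-1}(R(u))$ is the least value of $\ip{R(u)v}{v}_\R$ over unit vectors $v$ with $\ip{iu}{v}_\R=0$. By (4) it is at least $a$. If $(x,y)$ attains the minimum in (\ref{eq:a}), then $u=x+y$ and $v=x-y$ are such unit vectors, and $\ip{R(u)v}{v}_\R=a$. Thus $a$ is the largest admissible constant and equals $\min_{\norm{u}=1}\lambda_{2n-1}(R(u))$. \hfill$\Box$

\subsection{Restriction to real subspaces}

The two remarks below are not needed for the theorem. They explain the role of the projection in Lemma \ref{lem}.

\begin{remark}
Let $V\subset H$ be a nonzero real subspace on which the scalar product is real, such as $\R^n\subset\C^n$. For $u,v\in V$ the lemma has $w=v$, so $x,y\in V$. Taking the minimum (\ref{eq:a}) over $V\times V$ shows that injectivity of $\alpha$ on $V/\{\pm1\}$ implies (\ref{eq:twob}) for $u,v\in V$, with right side $a_0\norm{u}^2\norm{v}^2$. The converse follows on putting $u=x+y$ and $v=x-y$. This is the equivalence of the first two conditions of \cite[Corollary 3.5]{Bal13}.
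\end{remark}

\begin{remark}\label{rem:ex}
For a general real subspace $V$, the vector $w$ may leave $V$. Injectivity on $V$ then need not imply (\ref{eq:twob}) on $V$, contrary to the general form of \cite[Theorem 4.2]{Bal16}.

Take $V=\C\times\R\times\R\subset\C^3$, $h=e_2+ie_3$, and the frame
\[
e_1,\quad e_2,\quad e_3,\quad e_2+e_3,\quad e_1+g\ \ (g\in G),\qquad G=\{ie_2,\ e_3,\ e_2-ie_3\}.
\]
The set $G$ is a real basis of the real orthogonal complement of $h$ in $\C e_2+\C e_3$.

Let $x=ze_1+r$ and $x'=z'e_1+r'$, with $r,r'\in\R e_2+\R e_3$, have the same measurements. The first four give $|z|=|z'|$ and $r'=\pm r$. After changing the sign of $x'$ if necessary, $r'=r$. Since
\[
|\ip{x}{e_1+g}|^2=|z|^2+|\ip{r}{g}|^2+2\ip{\bar zr}{g}_\R,
\]
the last three give $(\bar z-\bar z')r\in\R h$. But $h$ is not a complex multiple of a real vector, so $z=z'$ or $r=0$. In both cases $x\sim x'$, which proves injectivity on $V$.

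On the other hand $\Ac(\outp{e_1}{h})=0$. For real $t$, the vectors $u=e_1-te_3$ and $v=ie_1+te_2$ lie in $V$ and satisfy $\outp{u}{v}=t\outp{e_1}{h}-t^2\outp{e_2}{e_3}$. The left side of (\ref{eq:twob}) is therefore $O(t^4)$, while the bracket on the right is $2t^2+t^4$. No $a_0>0$ works as $t\to0$.
\end{remark}

\section{Performance Bounds}\label{sec4}

In this section $\alpha$ is assumed to be injective on $\hat H$.

\subsection{Lipschitz bounds}

The next statement is \cite[Theorem 4.1]{Bal13}. The second expression for $B_0$ appears in \cite[Theorem 2.1]{PHH25}.

\begin{corollary}
For all $x,y\in H$,
\[
A_0\norm{xx^*-yy^*}_1\le\norm{\alpha(x)-\alpha(y)}\le B_0\norm{xx^*-yy^*}_1 ,
\]
and the optimal constants are given by
\[
A_0^2=a_0^{opt},\qquad B_0^2=\max_{\norm{u}=1}\norm{R(u)}=\max_{\norm{u}=1}\norm{\alpha(u)}^2 .
\]
\end{corollary}

\noindent{\bf Proof.}
The lower bound is (\ref{eq:two}) with $u=x+y$ and $v=x-y$. Every pair $(u,v)$ has this form, so $A_0$ is optimal.

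Let $b=\max_{\norm{u}=1}\norm{\alpha(u)}$. For $u\neq0$ and any $v$, the orthogonal pair $x',y'$ of Lemma \ref{lem} gives
\[
\norm{\Ac(\outp{u}{v})}\le\norm{\alpha(x')}+\norm{\alpha(y')}\le b\norm{\outp{u}{v}}_1\le b\norm{u}\norm{v}.
\]
Equality holds throughout when $v=u$ is a unit vector attaining $b$. So $b$ is the optimal upper bound, and $b^2=\max_{\norm{u}=1}\norm{R(u)}$ by (\ref{eq:Q}). \hfill$\Box$

\subsection{The Fisher information}

When $\alpha(x)$ is observed in white Gaussian noise of variance $\sigma^2$, the Fisher information is $4\sigma^{-2}R(x)$; see \cite[Section 4.2]{Bal13}. The Cram\'er--Rao bound there depends on Theorem \ref{thm:main} through the following inequality \cite[Lemma 4.2]{Bal13}.

\begin{corollary}
Let $\norm{z_0}=1$, $\ip{x}{z_0}>0$ and $\Pi=P^\perp_{iz_0}$. Then
\[
\Pi R(x)\Pi\ge a_0^{opt}\ip{x}{z_0}^2\,\Pi .
\]
\end{corollary}

\noindent{\bf Proof.}
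Put $x'=x-\ip{x}{z_0}z_0$. If $v=\Pi v$, then $\ip{z_0}{v}$ is real, so $|\im\ip{x}{v}|=|\im\ip{x'}{v}|\le\norm{x'}\norm{v}$. Now apply (\ref{eq:twob}) with $u=x$, and use $\norm{x}^2-\norm{x'}^2=\ip{x}{z_0}^2$. \hfill$\Box$

\section{Conclusions}\label{sec5}

Balan's injectivity criteria and their optimal constant all follow from Lemma \ref{lem} and the single minimum (\ref{eq:a}). The proof needs no signature cones, no characteristic equation, no continuity of eigenvalues and no quoted norm formula. Only the extreme value theorem and elementary linear algebra are taken for granted.

\end{document}
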